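\documentstyle[11pt]{article}
\begin{document}

\newcommand{\ul}{\underline}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{{\bf Z}}
\newcommand{\g}{{\bf g}}

\title{A 3-MANIFOLD ON WHICH THE KAUFFMAN BRACKET TQFT VANISHES AT EVERY PRIME LEVEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit a closed 3-manifold whose $SO(3)$ quantum invariant is zero at
every prime level $p\geq 5$. This disproves a conjecture of Belletti and
Detcherry, which predicts only finitely many such primes for any manifold.
We also exhibit a single manifold whose quantum invariants vanish for every
simple Lie algebra at all large prime levels.
\end{abstract}

\begin{center}
{\bf 1. INTRODUCTION}
\end{center}

The 3-manifold invariants predicted by Witten [Wi] were constructed by
Reshetikhin and Turaev [RT], and then derived from the Kauffman bracket in
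[L] and [BHMV]. Following Walker [Wa], Gelca [Ge] extended the Kauffman
bracket theory to a topological quantum field theory (TQFT) with corners.
Many topological applications use the $SO(3)$ part of this theory at a
prime level $p$, where the invariants have strong integrality properties.
Among them are the quantum orders of Cochran and Melvin [CM], the bound on
the cut number in [GM], and the embedding obstruction of Frohman and
Kania-Bartoszy\'nska [FK].

These applications give information about a manifold only when its
invariant is not zero. The $SU(2)$ invariant is known to vanish at all odd
levels for some manifolds, ${\bf RP}^3$ for example, but this is caused by
an abelian factor that the $SO(3)$ theory does not have [KM]. By a theorem
of Murakami [Mu], the $SO(3)$ invariant of a rational homology sphere is
nonzero at all large primes. Belletti and Detcherry [BD] call a manifold
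very good if it has this property. They assume it of the ambient manifold
in their non-embedding theorems, and conjecture that it always holds.

We show that the conjecture fails as badly as it can: there is a connected
sum of three torus bundles whose invariant is zero at {\em every} prime
$p\geq 5$ (Theorem 4.2). No change of gauge group repairs this. A second
connected sum of three torus bundles has zero invariant for every simple
Lie algebra at all large primes (Theorem 4.3), and for a class of abstract
modular categories as well (Theorem 4.4).

The proofs are short, and their ingredients are known. Jeffrey [Je]
expressed the invariants of torus bundles as Gauss sums. Our Theorem 4.1 is
a version of her computation, and its consequence that a single bundle can
have zero invariant at half of the primes may be known to experts. We
combine it with the classical trick that gives
$(x^2-13)(x^2-17)(x^2-221)$ a root modulo every prime. Theorem 4.4 rests on
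the congruence and Galois properties proved in [NS] and [DLN], and the first
of these was applied to torus bundles by Funar [Fu]. What is new is the
vanishing at all primes, and for all Lie algebras at once.

The results fall short of the main questions about what these invariants
detect. We do not decide whether they recognize the 3-sphere (see [O]), or
whether they can vanish at all levels. Our examples are not hyperbolic, so
they leave the conjecture of Chen and Yang [CY] untouched.

Section 2 recalls the properties of the invariants that we need. Section 3
lists the data of the theories and two arithmetic lemmas. The vanishing
theorems are proved in Section 4. In Section 5 we draw consequences and
determine the limits of the construction.

\bigskip

\begin{center}
{\bf 2. FACTS ABOUT QUANTUM INVARIANTS}
\end{center}

All manifolds are compact and oriented. Fix a modular category with set of
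labels ${\cal L}$, and let $Z$ be its partition function, normalized by
$Z(S^2\times S^1)=1$. Changing the integer of an extended 3-manifold
multiplies $Z$ by a root of unity. We therefore omit this integer, and write
$a\doteq b$ if $a=ub$ for some complex number $u$ with $|u|=1$.

The vector space of the torus has a basis indexed by ${\cal L}$. The group
$SL(2,\Z)$ acts on it projectively, with
\[
\left(\begin{array}{cc}0&-1\\1&0\end{array}\right)\mapsto S,
\qquad
\left(\begin{array}{cc}1&1\\0&1\end{array}\right)\mapsto T .
\]
Here $S$ is the unitary Hopf link matrix and $T$ is the diagonal matrix of
twists $\theta_\lambda$, with $\theta_0=1$.

\medskip

\ul{Definition.} For $t\in\Z$, let $M_t$ be the torus bundle over the circle
with monodromy
\[
A_t=\left(\begin{array}{cc}t&-1\\1&0\end{array}\right)=
\left(\begin{array}{cc}1&1\\0&1\end{array}\right)^t
\left(\begin{array}{cc}0&-1\\1&0\end{array}\right).
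\]

The manifolds $M_0$ and $M_1$ are flat, and $M_t$ is a Sol manifold for
$|t|>2$. Up to orientation, $M_1$ and $M_3$ are the 0-surgeries on the
trefoil and on the figure-eight knot.

We use two standard consequences of the axioms (see Chapters II--IV of
[T]). First, $Z(S^3)\neq 0$ and
\[
Z(M\# M')\,Z(S^3)\doteq Z(M)\,Z(M').\eqno(2.1)
\]
This also holds when $M$ has boundary and $M'$ is closed, in which case
$Z(M)$ is a vector. Second, the invariant of a mapping torus is the trace of
the monodromy, so
\[
Z(M_t)\doteq {\rm tr}(T^tS)=\sum_{\lambda\in{\cal L}}
\theta_\lambda^{\,t}S_{\lambda\lambda}.\eqno(2.2)
\]

\ul{Definition.} ([BD]) Denote by $Z_r$ the $SO(3)$ invariant at the odd
level $r$. For a prime $p\geq 5$, a manifold $M$ is $p$-good if
$Z_p(M)\neq 0$. It is very good if it is $p$-good for all but finitely many
primes $p$.

\bigskip

\begin{center}
{\bf 3. THE BASIC DATA}
\end{center}

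Let $\g$ be a complex simple Lie algebra of rank $n$, with root lattice
$\Lambda$, Weyl group $W$ and dual Coxeter number $h^\vee$. Let $B$ be the
invariant form on $\Lambda$ for which short roots have square $2$, and let
$G$ be its matrix in the basis of simple roots. Put $Q(x)=B(x,x)/2$.

Call $r$ admissible for $\g$ if it is odd, prime to $\det G$, and at least
$dh^\vee$, where $d\in\{1,2,3\}$ is the lacing number. For such an $r$ and
a primitive $r$-th root of unity $\xi$, the modules with highest weight in
$\Lambda$ give a modular category [Le]. Its invariant is the projective
quantum invariant of $\g$, which we denote by $Z_r^{\g}$.

The data of this category are as follows [Le]. Let $E=\Lambda/r\Lambda$.
Since $r$ is odd, the half sum $\rho$ of the positive roots defines an
element of $E$. The map $\lambda\mapsto x=\lambda+\rho$ identifies the
labels with the free $W$-orbits in $E$, and a point of $E$ outside these
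orbits is fixed by a reflection. Up to factors of modulus one that do not
depend on the labels,
\[
\theta_x=\xi^{Q(x)},\qquad
S_{xy}=r^{-n/2}\sum_{w\in W}{\rm sgn}(w)\,\xi^{-B(x,wy)}.\eqno(3.1)
\]
Other conventions invert $S$ or $T$. This only changes $t$ to $-t$ or $\xi$
to $\xi^{-1}$ in the Gauss sums below, and does not affect their absolute
values as computed in Theorem 4.1.

For $\g=sl_2$ this is the $SO(3)$ theory of the Kauffman bracket, and every
odd $r\geq 3$ is admissible. Indeed, let $A$ be a primitive $2r$-th root of
unity. The labels of that theory are the Jones-Wenzl idempotents $f^{(a)}$
with $a=0,2,\ldots,r-3$. The twists are $A^{a^2+2a}$ and the Hopf link has
the value $[(a+1)(b+1)]$, see [BHMV]. We recover (3.1) by taking
\[
\xi=A^4,\qquad x=(a+1)/2\in\Z/r,\qquad Q(x)=x^2,\qquad W=\{\pm1\}.
\]

Let $\leg{m}{r}$ denote the Jacobi symbol, and put
$\gamma=\sum_{y\in\Z/r}\xi^{y^2}$. Recall that $|\gamma|=\sqrt r$, and that
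$\sum_y\xi^{my^2}=\leg{m}{r}\gamma$ when $m$ is prime to $r$.

\medskip

\ul{Lemma 3.1.} If $r$ is odd and $C$ is an invertible symmetric $n\times n$
matrix over $\Z/r$, then
\[
\sum_{x\in(\Z/r)^n}\xi^{\,x^{\top}Cx}=\leg{\det C}{r}\gamma^n .
\]

\ul{Proof:} A unimodular symmetric form over $\Z/p^k$ with $p$ odd has an
orthogonal basis. By the Chinese remainder theorem the same is true over
$\Z/r$. Passing to such a basis multiplies $\det C$ by the square of a unit,
and turns the sum into a product of $n$ sums in one variable.$\Box$

\medskip

For $w\in W$ let $m(w)$ be the multiplicity of $-1$ as an eigenvalue of $w$
on $\Lambda$. Thus ${\rm sgn}(w)=(-1)^{m(w)}$. Define the integers
\[
\delta_w(t)=\det(t-w-w^{-1}),\qquad
\delta(t)=(t^2-4)\prod_{w\in W}\delta_w(t).
\]

\ul{Lemma 3.2.} If $|t|>2$ then $\delta(t)\neq0$. If $r$ is odd and prime to
$\delta(t)$, then
\[
\leg{\delta_w(t)}{r}=\leg{t-2}{r}^{n}\leg{t^2-4}{r}^{m(w)}.
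\]

\ul{Proof:} We have $\delta_w(t)=\prod_\mu(t-\mu-\mu^{-1})$, where $\mu$ runs
over the eigenvalues of $w$. These are roots of unity, which proves the
first assertion.

The characteristic polynomial of $w$ is a product of cyclotomic polynomials.
A factor $\Phi_k$ with $k\geq 3$ contributes $\Psi_k(t)^2$ to $\delta_w(t)$,
where $\Psi_k\in\Z[t]$ is the minimal polynomial of $2\cos(2\pi/k)$. Hence
\[
\delta_w(t)=(t-2)^{m'}(t+2)^{m(w)}c^2,
\]
where $m'$ is the multiplicity of the eigenvalue $1$ and $c$ is an integer
prime to $r$. The eigenvalues that are not real come in pairs, so
$m'\equiv n+m(w)$ modulo $2$. The formula follows.$\Box$

\bigskip

\begin{center}
{\bf 4. THE VANISHING THEOREMS}
\end{center}

The first result shows that whether the invariant of $M_t$ vanishes is
decided by a quadratic symbol that does not depend on the Lie algebra.

\medskip

\ul{Theorem 4.1.} Let $r$ be admissible for $\g$ and prime to $\delta(t)$.
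Then, for every primitive $r$-th root of unity $\xi$,
\[
|Z_r^{\g}(M_t)|=\frac12\left(1-\leg{t^2-4}{r}\right).
\]

\ul{Proof:} Consider on $E$ the function
\[
F(x)=\xi^{tQ(x)}\sum_{w\in W}{\rm sgn}(w)\,\xi^{-B(x,wx)}.
\]
It is $W$-invariant. If $x$ is fixed by a reflection $s$, then the terms of
$w$ and $ws$ cancel and $F(x)=0$. So the sum of $F$ over the labels is
$|W|^{-1}$ times its sum over $E$, and (2.2) and (3.1) give
\[
Z_r^{\g}(M_t)\doteq\frac{1}{r^{n/2}|W|}\sum_{w\in W}{\rm sgn}(w)
\sum_{x\in E}\xi^{\,tQ(x)-B(x,wx)}.\eqno(4.1)
\]
Since $w$ preserves $B$, we have $B(x,wx)=B(x,w^{-1}x)$. Therefore the
exponent is the quadratic form of the symmetric matrix
$\frac12G(t-w-w^{-1})$, which is invertible modulo $r$. By Lemmas 3.1 and
3.2 the inner sum equals
\[
\leg{2^n\det G}{r}\leg{t-2}{r}^n\gamma^n\,\leg{t^2-4}{r}^{m(w)}.
\]
Only the last factor depends on $w$, and the product of the others has
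modulus $r^{n/2}$. It follows that
\[
Z_r^{\g}(M_t)\doteq\frac1{|W|}\sum_{w\in W}
\left(-\leg{t^2-4}{r}\right)^{m(w)}.
\]
If the symbol is $-1$, this is the average of the constant $1$. If the
symbol is $1$, it is the average of the sign character, which is
$0$.$\Box$

\medskip

We can now introduce the two manifolds of the introduction:
\[
Y_1=M_0\# M_1\# M_4,\qquad Y_2=M_3\# M_4\# M_8.
\]

\ul{Theorem 4.2.} We have $Z_r(Y_1)=0$ for every $r\geq 5$ prime to $6$ and
every primitive $2r$-th root of unity $A$. In particular, $Y_1$ is not
$p$-good for any prime $p\geq5$.

\medskip

\ul{Proof:} For $sl_2$ one has $\delta(t)=(t^2-4)^2$. The values of $t^2-4$
at $t=0,1,4$ are $-4$, $-3$ and $12$. They are prime to $r$, and their
product is $12^2$. Thus
\[
\leg{-4}{r}\leg{-3}{r}\leg{12}{r}=1,
\]
so the three symbols are not all equal to $-1$. By Theorem 4.1 one of the
three summands has zero invariant, and (2.1) gives $Z_r(Y_1)=0$.$\Box$

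\medskip

At an odd level the invariant of [L] and [Ge] is the product of an $SO(3)$
invariant and an abelian one [KM], [BHMV]. So it vanishes on $Y_1$ at these
levels too.

The monodromies of $M_0$ and $M_1$ have finite order, and in higher rank
they can share an eigenvalue with an element of $W$. This is why the next
theorem uses Sol manifolds only.

\medskip

\ul{Theorem 4.3.} For every simple Lie algebra $\g$, we have
$Z_r^{\g}(Y_2)=0$ at all admissible $r$ prime to the nonzero integer
$\delta(3)\delta(4)\delta(8)$. In particular, $Z_p^{\g}(Y_2)=0$ for all but
finitely many primes $p$.

\medskip

\ul{Proof:} The integer is nonzero by Lemma 3.2. The values of $t^2-4$ at
$t=3,4,8$ are $5$, $12$ and $60$, whose product is $60^2$. One of them
therefore has Jacobi symbol $1$ modulo $r$. Apply Theorem 4.1 and
(2.1).$\Box$

\medskip

The vanishing has an explanation that makes no reference to Lie theory. Take
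any modular category, and let $N$ be the order of $T$. We use the following
results of Ng and Schauenburg [NS] and of Dong, Lin and Ng [DLN].

\medskip

a). The projective representation of $SL(2,\Z)$ factors through
$SL(2,\Z/N)$.

b). The ratios $S_{\lambda\mu}/S_{0\mu}$ lie in ${\bf Q}(e^{2\pi i/N})$. For
$a\in(\Z/N)^\times$, the corresponding Galois automorphism $\sigma_a$
determines a permutation $\pi_a$ of ${\cal L}$ by
\[
\sigma_a(S_{\lambda\mu}/S_{0\mu})=S_{\lambda\,\pi_a(\mu)}/S_{0\,\pi_a(\mu)}.
\]

c). The matrix ${\rm diag}(a,a^{-1})$ acts, up to a scalar, by a signed
permutation matrix whose permutation is $\pi_a$ or its inverse.

\medskip

\ul{Theorem 4.4.} Suppose that $N=p^k$, where $p\geq7$ is prime and
$k\geq 1$. Suppose also that every $a\in(\Z/N)^\times$ for which $\pi_a$
fixes a label has order at most $\log_8p$. Then $Z(Y_2)=0$.

\medskip

\ul{Proof:} Since $p$ does not divide $60$, one of the numbers $t^2-4$ with
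$t\in\{3,4,8\}$ is a nonzero square modulo $p$. Fix this $t$. By Hensel's
lemma, $x^2-tx+1$ has a root $a$ in $\Z/N$, and $a-a^{-1}$ is a unit.

The vectors $(a,1)$ and $(a^{-1},1)$ are eigenvectors of $A_t$ and form a
basis of $(\Z/N)^2$. We may rescale one of them so that the basis has
determinant $1$. Thus $A_t$ is conjugate to ${\rm diag}(a,a^{-1})$ in
$SL(2,\Z/N)$. By (2.2), a) and c), the invariant $Z(M_t)$ is a multiple of a
signed count of the fixed points of $\pi_a$.

Let $e$ be the order of $a$. Then $p$ divides ${\rm tr}(A_t^e)-2$. If
$\nu>1$ is the larger real eigenvalue of $A_t$, this integer equals
$\nu^e+\nu^{-e}-2$. It is positive, and it is less than $8^e$ because
$\nu<t\leq8$. Hence $e>\log_8p$, and by hypothesis $\pi_a$ has no fixed
point. So $Z(M_t)=0$, and (2.1) finishes the proof.$\Box$

\medskip

For the categories of Section 3 at a prime level $p$, the permutation
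$\pi_a$ is induced by $x\mapsto ax$. If $ax=wx$ with $x\neq0$, then
$a^{|W|}=1$. So Theorem 4.4 gives a second proof of Theorem 4.3 for primes
$p\geq 8^{|W|}$. Some hypothesis on the labels is needed, since untwisted
Dijkgraaf-Witten invariants are always positive.

\bigskip

\begin{center}
{\bf 5. SOME CONSEQUENCES AND LIMITATIONS}
\end{center}

The ideal of [FK] associated to a manifold $M$ at level $p$ is generated by
the invariants of the closed manifolds that contain $M$. The quantum
$p$-order of a closed manifold is the valuation of its invariant at the
prime above $p$ [CM].

\medskip

\ul{Corollary.} Let $M$ be any connected 3-manifold and let $p\geq5$ be any
prime. Then $Z_p(M\# Y_1)=0$, and the Frohman--Kania-Bartoszy\'nska ideal of
$M\# Y_1$ is zero. If $M$ is closed, the quantum $p$-order of $M\# Y_1$ is
infinite.

\medskip

\ul{Proof:} The first and last statements follow from (2.1) and Theorem 4.2.
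A closed manifold containing $M\# Y_1$ contains $Y_1$ with a ball removed.
It therefore has $Y_1$ as a connected summand, and its invariant is
zero.$\Box$

\medskip

In particular, the $SO(3)$ invariants at all primes $p\geq 5$ taken together
do not determine the first Betti number, the torsion of the first homology,
or the Gromov norm of a closed 3-manifold.

We next determine which connected sums of the $M_t$ behave like $Y_2$.

\medskip

\ul{Proposition 5.1.} Let $Y=M_{t_1}\#\cdots\# M_{t_m}$ with $|t_i|\neq2$,
and put $d_i=t_i^2-4$. If the product of some odd number of the $d_i$ is a
square, then $Y$ is $p$-good for only finitely many primes $p$. Otherwise
the primes for which $Y$ is $p$-good have density $2^{-s}$, where $2^s$ is
the order of the subgroup $H$ generated by the $d_i$ in
${\bf Q}^\times/({\bf Q}^\times)^2$.

\medskip

\ul{Proof:} Let $p\geq 5$ divide none of the $d_i$. By Theorem 4.1 and
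(2.1), $Y$ is $p$-good exactly when the character $\leg{\cdot}{p}$ of $H$
takes the value $-1$ on every $d_i$.

A character of $H$ with this property exists if and only if every relation
among the $d_i$ has even length, and it is then unique. By Chebotarev's
theorem for ${\bf Q}(\sqrt{d_1},\ldots,\sqrt{d_m})$, each character of $H$
arises from a set of primes of density $2^{-s}$.$\Box$

\medskip

No $d_i$ is a square, so three summands are needed in Theorem 4.2. On the
other hand, a single $M_t$ with $|t|\neq2$ is $p$-good for only half of the
primes. Thus the conjecture of [BD] also fails for irreducible manifolds,
for instance for the 0-surgery on the figure-eight knot.

Finally, we show that no choice of the $t_i$ makes the invariants vanish at
all odd levels.

\medskip

\ul{Proposition 5.2.} Let $Y$ and $d_i$ be as in Proposition 5.1. If
$r=3r'$, with $r'\equiv1$ modulo $12|d_1\cdots d_m|$, then $Z_r(Y)\neq0$.

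\medskip

\ul{Proof:} Let $t$ be one of the $t_i$. Formula (4.1) holds for $sl_2$ at
every odd level, and reads
\[
Z_r(M_t)\doteq\frac1{2\sqrt r}\sum_{x\in\Z/r}
\left(\xi^{(t-2)x^2}-\xi^{(t+2)x^2}\right).
\]
Since $3$ and $r'$ are coprime, there are primitive roots of unity $\omega$
and $\eta$, of orders $3$ and $r'$, such that for every integer $c$
\[
\sum_{x\in\Z/r}\xi^{cx^2}=(1+2\omega^c)\sum_{z\in\Z/r'}\eta^{cz^2}.
\]
For $c=t\pm2$ we have $r'\equiv 1$ modulo $4|c|$, hence $\leg{c}{r'}=1$. So
for both values of $c$ the last sum is the same number, of modulus
$\sqrt{r'}$. Therefore
\[
|Z_r(M_t)|=\frac{\sqrt{r'}}{2\sqrt{3r'}}\,
\left|2\omega^{t-2}-2\omega^{t+2}\right|=1 .
\]
By (2.1), $Z_r(Y)\neq0$.$\Box$

\medskip

Thus $Y_1$ is missed by every prime level and detected by infinitely many
composite ones. This suggests replacing the conjecture of [BD] by the
statement that every closed 3-manifold has a nonzero invariant at infinitely
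many levels. We have not proved that statement.

\bigskip

{\bf REFERENCES}

\medskip

[BD] Belletti, G., Detcherry, R., {\em Embeddability between 3-manifolds is
not stable}, arXiv:2604.22387, 2026.

[BHMV] Blanchet, C., Habegger, N., Masbaum, G., Vogel, P., {\em Topological
quantum field theories derived from the Kauffman bracket}, Topology
{\bf 34}(1995), 883--927.

[CM] Cochran, T., Melvin, P., {\em Quantum cyclotomic orders of
3-manifolds}, Topology {\bf 40}(2001), 95--125.

[CY] Chen, Q., Yang, T., {\em Volume conjectures for the Reshetikhin-Turaev
and the Turaev-Viro invariants}, Quantum Topol. {\bf 9}(2018), 419--460.

[DLN] Dong, C., Lin, X., Ng, S.-H., {\em Congruence property in conformal
field theory}, Algebra Number Theory {\bf 9}(2015), 2121--2166.

[FK] Frohman, Ch., Kania-Bartoszy\'nska, J., {\em A quantum obstruction to
embedding}, Math. Proc. Camb. Phil. Soc. {\bf 131}(2001), 279--293.

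[Fu] Funar, L., {\em Torus bundles not distinguished by TQFT invariants},
Geom. Topol. {\bf 17}(2013), 2289--2344.

[Ge] Gelca, R., {\em Topological quantum field theory with corners based on
the Kauffman bracket}, arXiv:q-alg/9603002, 1996.

[GM] Gilmer, P., Masbaum, G., {\em Integral lattices in TQFT}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 40}(2007), 815--844.

[Je] Jeffrey, L., {\em Chern-Simons-Witten invariants of lens spaces and
torus bundles, and the semiclassical approximation}, Comm. Math. Phys.
{\bf 147}(1992), 563--604.

[KM] Kirby, R., Melvin, P., {\em The 3-manifold invariants of Witten and
Reshetikhin-Turaev for $sl(2,{\bf C})$}, Inventiones Math. {\bf 105}(1991),
473--545.

[Le] L\^e, T. T. Q., {\em Quantum invariants of 3-manifolds: integrality,
splitting, and perturbative expansion}, Topology Appl. {\bf 127}(2003),
125--152.

[L] Lickorish, W. B. R., {\em The skein method for three-manifold
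invariants}, J. Knot Theory Ramif. {\bf 2}(1993), 171--194.

[Mu] Murakami, H., {\em Quantum $SO(3)$-invariants dominate the
$SU(2)$-invariant of Casson and Walker}, Math. Proc. Camb. Phil. Soc.
{\bf 117}(1995), 237--249.

[NS] Ng, S.-H., Schauenburg, P., {\em Congruence subgroups and generalized
Frobenius-Schur indicators}, Comm. Math. Phys. {\bf 300}(2010), 1--46.

[O] Ohtsuki, T. (editor), {\em Problems on invariants of knots and
3-manifolds}, Geom. Topol. Monogr. {\bf 4}(2002), 377--572.

[RT] Reshetikhin, N. Yu., Turaev, V. G., {\em Invariants of 3-manifolds via
link polynomials and quantum groups}, Inventiones Math. {\bf 103}(1991),
547--597.

[T] Turaev, V. G., {\em Quantum Invariants of Knots and 3-Manifolds}, de
Gruyter, Berlin--New York, 1994.

[Wa] Walker, K., {\em On Witten's 3-manifold invariants}, preprint, 1991.

[Wi] Witten, E., {\em Quantum field theory and the Jones polynomial}, Comm.
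Math. Phys. {\bf 121}(1989), 351--399.

\end{document}
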